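\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Ass}{Assumption}
\newtheorem{rmq}{Remark}
\newtheorem*{hor}{H\"ormander's theorem}
\newtheorem*{chen}{Chen--Strichartz formula}

\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\hOp}{\widehat{\mathcal{L}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{The singularity of a hypoelliptic Green function by blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Tar}, Tardif found the leading term at the pole of the Green function of a
hypoelliptic diffusion with drift. We give a short proof of this theorem, by a blow-up
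argument and a Liouville property. The only estimate it borrows is H\"ormander's original one.
We also recover the Poincar\'e cone condition for Dudley's diffusion.
\end{abstract}

\tableofcontents

\section{Introduction}

Dudley's relativistic Brownian motion \cite{Dud} lifts to a left invariant diffusion on the
Poincar\'e group. Its generator has the form
\begin{equation}\label{gen}
\Op=\frac12\sum_{i=1}^m X_i^2+X_0 ,
\end{equation}
and the brackets of $X_1,\dots,X_m$ do not span the tangent space without the help of $X_0$.
To decide which sets are thin for such a process, one wants to know its Green function near the
pole.

When $X_0=0$, Ben Arous and Gradinaru \cite{BAG} showed that the singularity is modelled on the
Green function of a tangent process. Tardif \cite[Theorem 1]{Tar} extended this to the
operators \eqref{gen}, and applied it to a Wiener criterion and a cone condition. The proof in
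\cite{Tar} starts from the bounds of Nagel, Stein and Wainger \cite{NSW} on the Green function
and its derivatives. It also needs a ball-box theorem, a stochastic Taylor expansion with tail
estimates for the remainder \cite{Cas}, a lifting to a free nilpotent group, and a separate
study of large times.

There are analytic approaches to such questions as well. One is to build a parametrix, by
lifting \cite{RS} or in the pseudodifferential calculus of a filtered manifold \cite{DH}.
Another is that of Colin de Verdi\`ere, Hillairet and Tr\'elat, who expand the heat kernel
using dilations, semigroup convergence and uniform subelliptic estimates \cite{CHT1}, and
deduce an expansion of the Green kernel of a sub-Riemannian Laplacian \cite{CHT2}. They assume
that $X_1,\dots,X_m$ alone are bracket generating, which excludes Dudley's diffusion.

In this article we prove Tardif's theorem with no prior bound on the Green function, no heat
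kernel and no lifting. We rescale the equation $\Op^*G=-\delta_x$ instead of the paths, and work
with the masses of balls instead of pointwise values. A single Liouville property then shows
both that the rescaled Green measures are bounded and that they have only one limit point. Two
results are quoted, and both are stated below: H\"ormander's theorem for one fixed operator, and
the exact Chen--Strichartz formula. The second serves only to recognize the tangent process,
whose definition in \cite{Tar} involves the coefficients of that formula.

The tools have a history. Blow-up combined with a Liouville theorem is the method of Simon
\cite{Sim}, and is close to the compactness method of Avellaneda and Lin \cite{AL}.
Proposition~\ref{fields} is the classical nilpotent approximation (see \cite{Met}); we prove it
with the differential equation for canonical coordinates from Lie theory, which Street
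\cite{Str} uses for general frames. Proposition~\ref{compact} is a form of the uniform
subelliptic estimates used in \cite{CHT1}. Rather than follow the constants through a proof of
H\"ormander's theorem, we deduce it from the statement, by a gluing device modelled on the
general curve lemma \cite[12.2]{KM}.

Section~\ref{sec2} contains the theorem and its proof, apart from two short arguments placed in
the appendix. Section~\ref{sec3} returns to the Poincar\'e group and is not needed for the
theorem.

\section{The Green function of a hypoelliptic diffusion near its pole}\label{sec2}

Let $\M$ be a manifold of dimension $n\ge3$ with a smooth positive measure $dy$, and let
$X_0,\dots,X_m$ be smooth vector fields such that
\begin{equation}\label{H}\tag{H}
\mathrm{Lie}(X_0,\dots,X_m)|_y=T_y\M\qquad\text{for all } y\in\M .
\end{equation}
Fix $x\in\M$. Given a Brownian motion $(B^1,\dots,B^m)$, put $B^0_t=t$ and let $x_t$ solve
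$dx_t=\sum_{i=0}^mX_i(x_t)\circ dB^i_t$ with $x_0=x$. Its generator is \eqref{gen}. Let $U$ be
a relatively compact open neighbourhood of $x$, with exit time $\tau$, on which the Green
function exists. By this we mean a locally integrable function $G_U(x,\cdot)$ such that
\[
\E\int_0^\tau f(x_t)\,dt=\int_U f(y)\,G_U(x,y)\,dy,\qquad f\in C_c^\infty(U).
\]
By It\^o's formula, $\E[f(x_t);t<\tau]=f(x)+\E\int_0^{t\wedge\tau}\Op f(x_s)\,ds$. The right
side converges as $t\to\infty$ and the left side is integrable in $t$, so the limit is zero.
Thus
\begin{equation}\label{fund}
\int_U \Op f(y)\,G_U(x,y)\,dy=-f(x),\qquad f\in C_c^\infty(U).
\end{equation}
In particular $G_U(x,\cdot)$ is smooth off $x$, by hypoellipticity. The following result is
Theorem~1 of \cite{Tar}. Its notation and its assumption are explained in
Section~\ref{notation}.

\begin{thm}\label{main}
Under \eqref{H} and Assumption~\ref{const}, the occupation measure of the tangent process
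$u^{(x)}$ has a density $g^{(x)}(0,\cdot)$, smooth on $\R^n\setminus\{0\}$, and
\[
\lim_{\eps\to0}\ \sup_{0<|y|_x<\eps}\left|\,G_U(x,y)\,|y|_x^{Q-2}
-\frac1{J_x(0)}\,g^{(x)}\bigl(0,\theta_x(y)\bigr)\right|=0 .
\]
\end{thm}

The idea is a comparison of two exponents. The Green measure should give mass $O(R^2)$ to a
ball of radius $R$, whose volume is of order $R^Q$. Since $Q>2$, a global solution of the
limiting equation without source cannot have so little mass in large balls, unless it is zero.

\subsection{Triangular basis, dilations and tangent process}\label{notation}

For $L=(l_1,\dots,l_p)\in\{0,\dots,m\}^p$ write
$X^L=[X_{l_1},[\dots,[X_{l_{p-1}},X_{l_p}]\dots]]$. The \emph{order} $\|L\|$ is $p$ plus the
number of zeros in $L$. Let $C_i(y)$ be the span of the $X^L(y)$ with $\|L\|\le i$.

\begin{Ass}\label{const}
For each $i$, the dimension of $C_i(y)$ does not depend on $y$.
\end{Ass}

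Choose a \emph{triangular basis}: brackets $Y_j=X^{J_j}$, $1\le j\le n$, of orders
$w_j=\|J_j\|$, such that for every $i$ those with $w_j\le i$ form a basis of $C_i(x)$. Put
$r=\max_jw_j$ and $Q=\sum_jw_j$, so that $Q\ge n\ge3$. By Assumption~\ref{const} the basis
remains triangular near $x$. There we have, with smooth coefficients,
\begin{equation}\label{tri}
X^L=\sum_{w_j\le\|L\|}a^L_j\,Y_j,\qquad
[Y_k,Y_i]=\sum_{w_l\le w_k+w_i}b^l_{ki}\,Y_l .
\end{equation}
The second relation follows from the first since, by the Jacobi identity, $[Y_k,Y_i]$ is a
linear combination of brackets $X^L$ of order $w_k+w_i$.

Let $W\subset\R^n$ be a small open Euclidean ball centred at $0$. Then
$\varphi_x(u)=\exp(\sum_ju_jY_j)(x)$ is a diffeomorphism of $W$ onto a neighbourhood of $x$ in
$U$ where \eqref{tri} holds. We read vector fields and functions in this chart, and write
$J_x(u)\,du$ for the measure $dy$. The dilations and the homogeneous norm are
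\[
T_\eps u=(\eps^{w_j}u_j)_{j}\quad(\eps\in\R),\qquad
|u|_n=\Bigl[\,\sum_{k=1}^r\Bigl(\sum_{w_j=k}u_j^2\Bigr)^{Q/2k}\Bigr]^{1/Q}.
\]
Let $D_R$ be the compact ball $\{|u|_n\le R\}$, so that $T_\eps D_R=D_{\eps R}$ for $\eps>0$.
For $y=\varphi_x(u)\neq x$ put $|y|_x=|u|_n$ and $\theta_x(y)=T_{1/|y|_x}u$.

Finally let $B^L_t=\int_{0<t_1<\dots<t_p<t}\circ dB^{l_1}_{t_1}\cdots\circ dB^{l_p}_{t_p}$,
and let $e(\sigma)$ be the number of descents of a permutation $\sigma$. The \emph{tangent
process} is
\[
u^{(x)}_t=\Bigl(\sum_{\|L\|=w_j}a^L_j(x)\,c^L_t\Bigr)_{1\le j\le n},\qquad\text{where}\quad
c^L_t=\sum_{\sigma\in\mathfrak S_p}\frac{(-1)^{e(\sigma)}}{p^2\binom{p-1}{e(\sigma)}}\,
B_t^{L\circ\sigma^{-1}} .
\]
By Brownian scaling, $u^{(x)}_{\eps^2t}$ has the law of $T_\eps u^{(x)}_t$ for $\eps>0$.

\subsection{Rescaled vector fields}

The set $\mathcal O=\{(\eps,u):T_\eps u\in W\}$ is open and contains $\{0\}\times\R^n$. For
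$(\eps,u)\in\mathcal O$ with $\eps\ne0$ put
\[
X^{L,\eps}(u)=\eps^{\|L\|}\,T_\eps^{-1}X^L(T_\eps u).
\]
This defines in particular $X_i^\eps$ and $Y_j^\eps$. The next proposition is proved in the
appendix.

\begin{prop}\label{fields}
Each $X^{L,\eps}(u)$ extends to a smooth function of $(\eps,u)\in\mathcal O$. Its value
$\hX^L$ at $\eps=0$ is the bracket of index $L$ of $\hX_0,\dots,\hX_m$, and it is homogeneous:
$\lambda^{\|L\|}T_\lambda^{-1}\hX^L(T_\lambda u)=\hX^L(u)$ for $\lambda>0$. The fields
$\hY_1,\dots,\hY_n$ form a basis at every point of $\R^n$, and
\begin{equation}\label{hat}
\hX^L=\sum_{w_j=\|L\|}a^L_j(x)\,\hY_j,\qquad \sum_ju_j\hY_j(u)=u .
\end{equation}
\end{prop}

Thus $\hX_0,\dots,\hX_m$ satisfy \eqref{H} on $\R^n$. We put
$\hOp=\frac12\sum_{i=1}^m\hX_i^2+\hX_0$, and recall the following identity (see \cite{Cas}).

\begin{chen}
If $Z_0,\dots,Z_m$ generate a nilpotent Lie algebra of complete smooth vector fields on $\R^n$,
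then the solution of $dz_t=\sum_{i=0}^mZ_i(z_t)\circ dB^i_t$ is
$z_t=\exp(\sum_Lc^L_tZ^L)(z_0)$.
\end{chen}

\begin{prop}\label{tangent}
The tangent process is the diffusion with generator $\hOp$ started at $0$.
\end{prop}

\begin{proof}
By \eqref{hat}, $\hX^L=0$ for $\|L\|>r$. By homogeneity, the $j$th component of any $\hX^L$ is
a polynomial in the coordinates of weight less than $w_j$. So the $\hX_i$ generate a nilpotent
Lie algebra of complete fields, and the diffusion is $\exp(\sum_Lc^L_t\hX^L)(0)$. By the first
identity in \eqref{hat}, this equals $\exp(\sum_jv_j\hY_j)(0)$ with $v=u^{(x)}_t$. By the
second, $s\mapsto sv$ is an integral curve of $\sum_jv_j\hY_j$, so that
$\exp(\sum_jv_j\hY_j)(0)=v$.
\end{proof}

\subsection{Compactness and Liouville property}

Call \emph{H\"ormander operator} an operator $P=\frac12\sum_{i\ge1}Z_i^2+Z_0+c$ with smooth real
coefficients whose fields satisfy \eqref{H}. Its adjoint $P^*$ for Lebesgue measure is again a
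H\"ormander operator, with the same $Z_i$ for $i\ge1$ and with drift
$-Z_0+\sum_{i\ge1}(\operatorname{div}Z_i)Z_i$. A family $(P_\eps)$ of such operators is
\emph{smooth} if the $Z_i$ and $c$ are smooth in $(\eps,u)$. The adjoints then form a smooth
family too.

\begin{hor}[{\cite[Theorem 1.1 and Section 3]{Hor}}]
Let $P$ be a H\"ormander operator on an open subset of $\R^N$, and let $V$ be a relatively
compact open part of that set. There is $\kappa>0$ such that, for every $t\in\R$ and every
distribution $F$ on $V$, $PF\in H^t_{loc}(V)$ implies $F\in H^{t+\kappa}_{loc}(V)$. In
particular $P$ is hypoelliptic.
\end{hor}

In the appendix we deduce from it the following statement.

\begin{prop}\label{compact}
Let $(P_\eps)_{|\eps|<\eps_0}$ be a smooth family of H\"ormander operators on an open set
$\Omega\subset\R^n$. Suppose that $\eps_k\to0$, that $P_{\eps_k}h_k=0$, and that $(h_k)$ is
bounded in $L^1(\Omega)$. Then $(h_k)$ is bounded in $C^p(K)$ for every $p$ and every compact
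$K\subset\Omega$.
\end{prop}

\begin{prop}[Liouville property]\label{liouville}
Let $\nu$ be a signed Radon measure on $\R^n$ with $\hOp^*\nu=0$ and $|\nu|(D_R)\le CR^2$ for
all $R\ge1$. Then $\nu=0$.
\end{prop}

\begin{proof}
By hypoellipticity $\nu$ has a smooth density $h$. By homogeneity, the functions
$h_k=k^{Q-2}\,h\circ T_k$ also solve $\hOp^*h_k=0$, and
$\int_{D_1}|h_k|=k^{-2}|\nu|(D_k)\le C$. Proposition~\ref{compact}, for the constant family
$\hOp^*$, bounds them on $D_{1/2}$. This means that $|h|\le C'k^{2-Q}$ on $D_{k/2}$. Let
$k\to\infty$.
\end{proof}

\subsection{Blow-up and proof of Theorem \ref{main}}

Let $P$ be either $\Op$ or $\hOp-1$, acting on $W$. We use the first operator to get the
convergence, and the second to identify the limit. For $\eps>0$ the rescaled operator $P_\eps$,
defined by $(P_\eps f)\circ T_{1/\eps}=\eps^2P(f\circ T_{1/\eps})$, is respectively
\[
P_\eps=\frac12\sum_{i=1}^m(X_i^\eps)^2+X_0^\eps\qquad\text{or}\qquad P_\eps=\hOp-\eps^2 .
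\]
In both cases Proposition~\ref{fields} shows that these formulas define a smooth family of
H\"ormander operators on $\mathcal O$, with $P_0=\hOp$. Below, measures converge vaguely, that
is, against continuous functions with compact support.

\begin{prop}\label{blowup}
Let $\mu$ be a finite positive measure on $\R^n$ such that $P^*\mu=-\delta_0$ near $0$, and put
$\mu_\eps(A)=\eps^{-2}\mu(T_\eps A)$. As $\eps\downarrow0$, $\mu_\eps$ converges to the unique
positive measure $\gamma$ on $\R^n$ such that
\begin{equation}\label{gamma}
\hOp^*\gamma=-\delta_0,\qquad \sup_{R>0}R^{-2}\gamma(D_R)<\infty .
\end{equation}
This measure has a density $g$, smooth off $0$. On compact subsets of $\R^n\setminus\{0\}$, the
density of $\mu_\eps$ converges to $g$ uniformly, with all its derivatives.
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(\R^n)$. For small $\eps$,
\begin{equation}\label{weak}
\int P_\eps f\,d\mu_\eps=\int P(f\circ T_{1/\eps})\,d\mu=-f(0).
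\end{equation}
Moreover $P_\eps f\to\hOp f$ uniformly, with supports in that of $f$. Put
$M(\eps)=\eps^{-2}\mu(D_\eps)$ for $\eps>0$, so that $\mu_\eps(D_R)=R^2M(R\eps)$.

\medskip\noindent\emph{Step 1: $M$ is bounded.}
Suppose it is not. Since $M(\eps)\le\eps^{-2}\mu(\R^n)$, we can choose $\eps_k\ge1/k$ with
$M(\eps_k)\ge\frac12\sup_{\eps\ge1/k}M(\eps)$. Then $M(\eps_k)\to\infty$, and so $\eps_k\to0$.
The measures $\nu_k=\mu_{\eps_k}/M(\eps_k)$ satisfy
\[
\nu_k(D_1)=1,\qquad \nu_k(D_R)\le2R^2\quad(R\ge1).
\]
A subsequence converges to a measure $\nu$ with the same upper bound, and $\nu(D_1)\ge1$ because
$D_1$ is compact. Dividing \eqref{weak} by $M(\eps_k)$ and passing to the limit gives
$\hOp^*\nu=0$. This contradicts Proposition~\ref{liouville}.

\medskip\noindent\emph{Step 2: convergence of the measures.}
We now have $\mu_\eps(D_R)\le CR^2$ for all $\eps,R>0$. So the family $(\mu_\eps)$ is relatively
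compact and, by \eqref{weak}, each of its limit points as $\eps\downarrow0$ satisfies
\eqref{gamma}. Two solutions of \eqref{gamma} are equal, by Proposition~\ref{liouville} applied
to their difference. Hence $\mu_\eps\to\gamma$. By \eqref{gamma}, $\gamma$ has no atom at $0$,
and by hypoellipticity it has a smooth density off $0$.

\medskip\noindent\emph{Step 3: convergence of the densities.}
Let $\Omega$ be open and relatively compact in $\R^n\setminus\{0\}$. For small $\eps$ we have
$P_\eps^*\mu_\eps=0$ on $\Omega$, so $\mu_\eps$ has a smooth density there. These densities are
bounded in $L^1(\Omega)$ by Step~1. By Proposition~\ref{compact} and Ascoli's theorem, every
sequence $\eps_k\downarrow0$ has a subsequence along which they converge in $C^\infty(\Omega)$.
By Step~2 the limit is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take first $P=\hOp-1$ and $\mu(A)=\int_0^\infty e^{-t}\,\Prob(u^{(x)}_t\in A)\,dt$. This is a
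probability measure, and $P^*\mu=-\delta_0$ by Proposition~\ref{tangent} and It\^o's formula.
By scaling,
\[
\mu_\eps(A)=\int_0^\infty e^{-\eps^2t}\,\Prob(u^{(x)}_t\in A)\,dt ,
\]
which increases to the occupation measure of $u^{(x)}$ as $\eps\downarrow0$. That measure is
therefore $\gamma$. So $g^{(x)}(0,\cdot)$ exists and equals $g$.

Take next $P=\Op$, and let $\mu$ be the restriction of $G_U(x,\varphi_x(u))J_x(u)\,du$ to a
compact neighbourhood of $0$ in $W$. By \eqref{fund}, Proposition~\ref{blowup} applies, with
the same limit $\gamma$. It gives
\begin{equation}\label{conv}
\eps^{Q-2}\,J_x(T_\eps u)\,G_U\bigl(x,\varphi_x(T_\eps u)\bigr)\longrightarrow g^{(x)}(0,u)
\end{equation}
uniformly on the compact set $\{|u|_n=1\}$. On this set $g$ is bounded and
$J_x(T_\eps u)\to J_x(0)>0$ uniformly. Divide by $J_x(T_\eps u)$, and take $\eps=|y|_x$ and
$u=\theta_x(y)$.
\end{proof}

\begin{rmq}
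The convergence \eqref{conv} holds with all derivatives in $u\ne0$. The further conditions on
$r$ and on the $\dim C_i$ made in \cite[Assumption 2]{Tar} have not been used. At the fixed
pole $x$, the bound $G_U(x,y)\le C|y|_x^{2-Q}$ now comes out of the proof instead of going
into it.
\end{rmq}

\section{The cone condition in the Poincar\'e group}\label{sec3}

The Wiener criterion of \cite{Tar} is derived there from Theorem~\ref{main}, and we do not
revisit it. The cone condition can be obtained without capacities, by the classical argument of
scaling and the zero-one law. See F\"oldes and Herzog \cite{FH} for this approach to degenerate
diffusions with additive noise.

\subsection{Dudley's diffusion and its tangent process}

Let $\M=SO_0(1,d)\ltimes\R^{1,d}$, and let $(e_0,\dots,e_d)$ be the canonical basis of
$\R^{1,d}$. For $1\le i\le d$, let $X_i$ be the left invariant field given by the infinitesimal
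boost that exchanges $e_0$ and $e_i$. Let $X_0$ be the one given by translation along $e_0$.
Then $x_t$ is the lift of Dudley's diffusion. The $[X_i,X_j]$ are the infinitesimal rotations,
and $[X_i,X_0]$ is the translation along $e_i$. Assumption~\ref{const} holds by invariance, and
a triangular basis is
\[
X_i\ \ (\text{order }1),\qquad X_0\ \text{ and }\ [X_i,X_j],\ i<j\ \ (\text{order }2),\qquad
[X_i,X_0]\ \ (\text{order }3).
\]
Denote the corresponding coordinates by $(u_i,u_0,u_{ij},u_{i0})$. Triple brackets of boosts
are boosts, so they do not contribute to $u_{i0}$, and
\begin{equation}\label{dud}
u^{(x)}_t=\Bigl(B^i_t,\ \ t,\ \ \frac12\int_0^t(B^i_s\circ dB^j_s-B^j_s\circ dB^i_s),\ \
\int_0^tB^i_s\,ds-\frac t2B^i_t\Bigr).
\end{equation}

\subsection{Regularity of the vertex of a cone}

The point $x$ is \emph{regular} for a Borel set $A$ if $\inf\{t>0:x_t\in A\}=0$ almost surely.
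We take our cones open. This corresponds to the capacity estimate of \cite{Tar}, which concerns
closures of domains.

\begin{cor}[Poincar\'e cone condition]
Let $\mathcal C$ be a non-empty open subset of $\{u_0>0\}$, invariant under $T_\eps$ for all
$\eps>0$. If $A$ contains $\varphi_x(\mathcal C\cap W)$, with $W$ as small as we please, then
$x$ is regular for $A$.
\end{cor}

\begin{proof}
By the support theorem \cite{SV}, the support of $u^{(x)}_1$ is the closure of the set of
values of \eqref{dud} at $t=1$, when $B$ is replaced by a piecewise smooth path starting at
$0$. A quadratic path gives any values to the $u_i$ and $u_{i0}$. Insert in it a loop parallel
to the $(i,j)$ plane, run through in a very short time. This adds the signed area of the loop
to $u_{ij}$, and changes the other coordinates arbitrarily little. So the support is the whole
hyperplane $\{u_0=1\}$. As $\mathcal C$ meets this hyperplane,
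$\Prob(u^{(x)}_1\in\mathcal C)>0$.

Until it leaves $T_{1/\eps}W$, the process $T_{1/\eps}\varphi_x^{-1}(x_{\eps^2t})$ solves the
Stratonovich equation with fields $X_i^\eps$. These converge to the $\hX_i$ locally uniformly
with all derivatives, and the limit equation does not explode. By continuous dependence on the
coefficients and Proposition~\ref{tangent}, the process converges in law to $u^{(x)}$ on
$[0,1]$. Since $\mathcal C$ is open and invariant,
\[
\liminf_{\eps\to0}\Prob(x_{\eps^2}\in A)\ge\Prob(u^{(x)}_1\in\mathcal C)>0 .
\]
Hence $\inf\{t>0:x_t\in A\}=0$ with positive probability, and almost surely by Blumenthal's
zero-one law.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{fields}}

By the definition of $\varphi_x$, the ray $s\mapsto sv$ is an integral curve of
$\sum_iv_iY_i$. Hence $\sum_iu_iY_i(u)=u$ on $W$, and $Y_j(0)=\partial_j$. Rescaling this
identity and \eqref{tri}, we get for $\eps\neq0$
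\begin{equation}\label{resc}
\sum_iu_iY_i^\eps=\sum_iu_i\partial_i=:\mathcal E,\qquad
[Y_k^\eps,Y_i^\eps]=\sum_l(\Gamma_i^\eps)_{lk}\,Y_l^\eps ,
\end{equation}
where $\Gamma_i^\eps(u)_{lk}=\eps^{w_k+w_i-w_l}\,b^l_{ki}(T_\eps u)$ if $w_l\le w_k+w_i$, and
the other entries are zero. No negative power of $\eps$ occurs, so the matrices
$\Gamma_i^\eps(u)$ are smooth on all of $\mathcal O$.

Let $A^\eps(u)$ be the inverse of the matrix with columns $Y_j^\eps(u)$, so that
$\partial_j=\sum_kA^\eps_{kj}Y_k^\eps$. From \eqref{resc},
\[
\partial_j=[\partial_j,\mathcal E]
=Y_j^\eps+\sum_iu_i[\partial_j,Y_i^\eps]
=Y_j^\eps+\sum_{i,k}u_iA^\eps_{kj}\,[Y_k^\eps,Y_i^\eps]
-\sum_k(\mathcal EA^\eps_{kj})\,Y_k^\eps .
\]
In the basis $(Y_l^\eps)$ this reads
$A^\eps+\mathcal EA^\eps=I+\sum_iu_i\Gamma_i^\eps A^\eps$. Therefore $N(s)=sA^\eps(su)$,
$0\le s\le1$, solves the linear equation
\[
N'(s)=I+\sum_iu_i\,\Gamma_i^\eps(su)\,N(s),\qquad N(0)=0 .
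\]
Its coefficients are smooth in the parameter $(\eps,u)\in\mathcal O$, so $A^\eps(u)=N(1)$
extends smoothly to $\mathcal O$. For $\eps\ne0$ we have
$A^\eps(u)=T_\eps^{-1}A^1(T_\eps u)T_\eps$, whence $\det A^0(u)=\det A^1(0)=1$ by continuity.
Thus the $Y_j^\eps$ extend smoothly to $\mathcal O$ and still form a basis at $\eps=0$.

By \eqref{tri},
\[
X^{L,\eps}(u)=\sum_{w_j\le\|L\|}\eps^{\|L\|-w_j}\,a^L_j(T_\eps u)\,Y_j^\eps(u),
\]
so $X^{L,\eps}$ extends smoothly as well. Letting $\eps\to0$ here and in \eqref{resc} gives
\eqref{hat}. Finally, for $\eps\ne0$ the field $X^{L,\eps}$ is the bracket of index $L$ of the
$X_i^\eps$, and
$X^{L,\eps\lambda}(u)=\lambda^{\|L\|}T_\lambda^{-1}X^{L,\eps}(T_\lambda u)$. Both facts pass to
the limit. \qed

\subsection{Proof of Proposition \ref{compact}}

We glue the operators $P_{\eps_k}$ into a single H\"ormander operator in one more variable.
Each $h_k$ is smooth. If the conclusion fails for some $p$ and $K$, we may pass to a
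subsequence for which
\begin{equation}\label{fast}
|\eps_k|\le e^{-k^2},\qquad \|h_k\|_{C^p(K)}\ge k\,e^{k^2}\qquad(k\ge1).
\end{equation}
Choose smooth functions $\psi,\chi:\R\to[0,1]$ with compact support in $(1,2)$, such that
$\psi(3/2)=1$ and $\chi=1$ near the support of $\psi$. The function
$\eta(s)=\sum_k\eps_k\chi(2^ks)$ is smooth on $\R$ by \eqref{fast}, and it equals $\eps_k$ near
the support of $s\mapsto\psi(2^ks)$. On $\Omega\times\R$ consider
\[
\mathbf P=P_{\eta(s)}+\partial_s^2,\qquad
F_l(u,s)=\sum_{k\ge1}e^{-k^2}\,h_k(u)\,\frac{d^{2l}}{ds^{2l}}\bigl[\psi(2^ks)\bigr]
\quad(l\ge0).
\]
The fields of $P_{\eta(s)}$ and their brackets span the $u$ directions, and $\partial_s$ gives
the remaining one. So $\mathbf P$ is a H\"ormander operator. Each series converges in
$L^1(\Omega\times\R)$, so $\mathbf P$ may be applied term by term in the sense of
distributions. Since $P_{\eps_k}h_k=0$,
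\[
\mathbf PF_l=F_{l+1}\qquad\text{for all } l\ge0 .
\]
Let $V$ be a relatively compact open neighbourhood of $K\times[0,1]$ in $\Omega\times\R$. Being
integrable, all the $F_l$ lie in $H^t_{loc}(V)$ for $t=-(n+1)$. If they all lie in
$H^t_{loc}(V)$, then by H\"ormander's theorem they all lie in $H^{t+\kappa}_{loc}(V)$. By
induction $F_0$ is smooth on $V$. But $F_0(\cdot,\frac32\,2^{-k})=e^{-k^2}h_k$, so
$e^{-k^2}\|h_k\|_{C^p(K)}$ is bounded. This contradicts \eqref{fast}. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin.
Compactness methods in the theory of homogenization.
\emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BAG} G. Ben Arous and M. Gradinaru.
Singularities of hypoelliptic Green functions.
\emph{Potential Anal.} 8 (1998), 217--258.

\bibitem{Cas} F. Castell.
Asymptotic expansion of stochastic flows.
\emph{Probab. Theory Related Fields} 96 (1993), 225--239.

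\bibitem{CHT1} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat.
Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and
related results. \emph{Ann. H. Lebesgue} 4 (2021), 897--971.

\bibitem{CHT2} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat.
Spectral asymptotics for sub-Riemannian Laplacians. arXiv:2212.02920.

\bibitem{DH} S. Dave and S. Haller.
Graded hypoellipticity of BGG sequences. arXiv:1705.01659.

\bibitem{Dud} R. M. Dudley.
Lorentz-invariant Markov processes in relativistic phase space.
\emph{Ark. Mat.} 6 (1966), 241--268.

\bibitem{FH} J. F\"oldes and D. P. Herzog.
Small-time asymptotics for hypoelliptic diffusions. arXiv:2412.11323.

\bibitem{Hor} L. H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.} 119 (1967), 147--171.

\bibitem{KM} A. Kriegl and P. W. Michor.
\emph{The Convenient Setting of Global Analysis}. Amer. Math. Soc., 1997.

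\bibitem{Met} G. M\'etivier.
Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques.
\emph{Comm. Partial Differential Equations} 1 (1976), 467--519.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger.
Balls and metrics defined by vector fields I: Basic properties.
\emph{Acta Math.} 155 (1985), 103--147.

\bibitem{RS} L. P. Rothschild and E. M. Stein.
Hypoelliptic differential operators and nilpotent groups.
\emph{Acta Math.} 137 (1976), 247--320.

\bibitem{Sim} L. Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{Str} B. Street.
Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius.
\emph{Rev. Mat. Iberoam.} 27 (2011), 645--732.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan.
On the support of diffusion processes with applications to the strong maximum principle.
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. III (1972), 333--359.

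\bibitem{Tar} C. Tardif.
A Poincar\'e cone condition in the Poincar\'e group. arXiv:1201.4575.

\end{thebibliography}

\end{document}
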